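\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notedef*}{Notation and definitions}

\newcommand{\setof}[2]{\{\,#1\,:\,#2\,\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PC}[1]{\ensuremath{\mathrm{PC}(\aleph_0,#1)}}
\newcommand{\CC}[1]{\ensuremath{\mathrm{C}(\aleph_0,#1)}}

\begin{document}
\title{Partial choice functions and subgroups of slowly growing index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime. Hall and Shelah proved it consistent with ZF that
all countably infinite families of $p$-element sets have infinite partial
choice functions, although some such family has no choice function.
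We give a short proof, which does not use the primality of $p$.
It is based on a permutation model whose filter of subgroups is defined by
a bound on indices, so that the pigeonhole principle and the
orbit--stabilizer theorem suffice to produce partial choice functions.
As in the original proof, a theorem of Pincus carries the result over to ZF.
We end by comparing the model with those of Hall and Shelah.
\end{abstract}

\section{Introduction}\label{intro}

For a positive integer $n$, we consider two statements about countably
infinite families of $n$-element sets. The statement \CC{n} says that each
such family has a choice function, and \PC{n} says that each such family
has an infinite subfamily with a choice function. (In Howard and Rubin
\cite{HR98} these are Forms 288($n$) and 373($n$).) Answering a question
from \cite{DHHKR08}, Hall and Shelah \cite{HS08} showed that \PC{p} does
not imply \CC{p} in ZF when $p$ is prime. The journal version \cite{HS13}
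also treats composite sizes, with models built from those for the primes.
Here we give one elementary argument for all sizes.

The proof in \cite{HS08} uses a vector space of atoms and rests on three
lemmas: a forcing argument which produces finite supports, a reduction of
these supports to single vectors, and the construction of an ideal of
``thin'' sets closed under linear span. From the third lemma we borrow two
ideas, namely to define smallness by a rate of growth and to achieve slow
growth by passing to a diagonal subsequence. What is new is that we apply
these ideas directly to the subgroups of a countable, locally finite group.
Supports then play no part, and nothing is needed in place of the first two
lemmas.

Like \cite{HS08}, we rely on two general results. The first is that, given
a group of permutations of the atoms and a normal filter of its subgroups,
the hereditarily symmetric objects form a transitive model of ZFA, set
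theory with atoms (Jech \cite[Section 4.2]{Jech73}). The second is the
transfer theorem of Pincus \cite[Theorem 3A3]{Pincus72} (see also
\cite[Note 103]{HR98}): \emph{a conjunction of injectively boundable
statements which is true in such a permutation model is consistent with
ZF.} The injectively boundable statements include, up to equivalence, those
of the forms
\[
\exists x\,\varphi(x)
\qquad\text{and}\qquad
\forall x\,(\omega_1\text{ does not inject into }x\ \rightarrow\ \varphi(x)),
\]
where the quantifiers of $\varphi(x)$ can be restricted to the iterated
power set $\mathcal P^{\omega+\omega}(x)$. Taking $x$ to be the union of
the family in question puts $\lnot\CC{m}$ in the first form. It puts
$(\forall n\ge1)\,\PC{n}$ in the second, because a well-orderable subset of
a countable union of finite sets is countable.

The proof is given in Section~\ref{main}. Section~\ref{compare}, on which
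the proof does not depend, explains where the savings come from and how our
model avoids an obstacle to simple models that was pointed out in
\cite{HS08}.

\section{The main theorem}\label{main}

\begin{theorem}\label{theorem:main}
Let $m\ge2$ be an integer. If ZF is consistent, then so is
\[
\mathrm{ZF}\ +\ (\forall n\ge1)\,\PC{n}\ +\ \lnot\CC{m}.
\]
In particular, for no prime $p$ does ZF prove that \PC{p} implies \CC{p}.
\end{theorem}

\begin{proof}
By Pincus's theorem, we only need a permutation model of the two
statements. We work in a model $\MM$ of ZFA with the axiom of choice, whose
atoms are labeled by the elements of $\omega\times\ZZ_m$, where
$\ZZ_m=\ZZ/m\ZZ$. Put $U_i=\{i\}\times\ZZ_m$. Let
$G=\bigoplus_{i\in\omega}\ZZ_m$ be the group of sequences
$g=(g_0,g_1,\dots)$ with finitely many nonzero terms. It acts on the atoms,
and hence on $\MM$, by
\[
(i,a)g=(i,\,a+g_i).
\]

\begin{notedef*}
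For $k\ge1$, let
\[
G_k=\setof{g\in G}{g_i=0\text{ for all }i\ge k^2},
\]
a subgroup of order $m^{k^2}$. Call a subgroup $H$ of $G$ \emph{large} if
there is a positive integer $c$ such that
\[
[G_k:G_k\cap H]\le c^k\quad\text{for all }k\ge1.
\]
\end{notedef*}

Recall that subgroups $A$ and $B$ of any group $L$ satisfy
\[
[A:A\cap B]\le[L:B]
\qquad\text{and}\qquad
[L:A\cap B]\le[L:A]\,[L:B].
\tag{$*$}
\]
By the first inequality, subgroups of finite index in $G$ are large. These
include $G$ itself and the stabilizer of each atom. By the second, applied
in $G_k$, the intersection of two large subgroups is large (multiply the
constants). A subgroup containing a large subgroup is large, and
conjugation is trivial since $G$ is abelian. So the large subgroups form a
normal filter. Let $\NN$ be the resulting permutation model: a set belongs
to $\NN$ exactly when its stabilizer is large and all its elements belong
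to $\NN$.

\medskip
\emph{\CC{m} fails in $\NN$.}
The sequence $\langle U_i:i\in\omega\rangle$ is fixed by $G$, so
$\setof{U_i}{i\in\omega}$ is a countably infinite family of $m$-element
sets in $\NN$. If $g\in G$ fixes a choice function for this family, then
$g$ fixes an atom in every $U_i$, and so $g=0$. But the trivial subgroup is
not large, since $m^{k^2}>c^k$ as soon as $m^k>c$. Hence no choice function
for the family lies in $\NN$.

\medskip
\emph{\PC{n} holds in $\NN$ for every $n\ge1$.}
Let $\langle X_j:j\in\omega\rangle\in\NN$ be a sequence of distinct
$n$-element sets. Its stabilizer $H$ is large and fixes each $X_j$. In
$\MM$, choose $x_j\in X_j$ for each $j$, and let $H_j$ be the stabilizer of
$x_j$ in $H$. The $H$-orbit of $x_j$ is contained in $X_j$, so
$[H:H_j]\le n$. By Lemma~\ref{lemma:diagonal} below, there is an infinite
$J\subseteq\omega$ such that $\bigcap_{j\in J}H_j$ is large. This subgroup
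fixes the function
\[
f=\setof{(X_j,x_j)}{j\in J},
\]
all of whose elements are in $\NN$. Thus $f\in\NN$, and $f$ is a choice
function for the infinite subfamily $\setof{X_j}{j\in J}$.
\end{proof}

We still owe the reader one fact about subgroups of $G$.

\begin{lemma}\label{lemma:diagonal}
Let $H$ be a large subgroup of $G$, let $n\ge1$, and let $H_j$
$(j\in\omega)$ be subgroups of $H$ with $[H:H_j]\le n$. Then
$\bigcap_{j\in J}H_j$ is large for some infinite $J\subseteq\omega$.
\end{lemma}

\begin{proof}
Each $G_k$ has only finitely many subgroups. By the pigeonhole principle,
we can therefore choose infinite sets
$\omega\supseteq J_1\supseteq J_2\supseteq\cdots$ such that $G_k\cap H_j$
is the same group for all $j\in J_k$. Choose $j_1<j_2<\cdots$ with
$j_k\in J_k$, and put $J=\{j_1,j_2,\dots\}$ and $K=\bigcap_{j\in J}H_j$.

Fix $k\ge1$. All of $j_k,j_{k+1},\dots$ lie in $J_k$, so
\[
G_k\cap K=(G_k\cap H_{j_1})\cap\dots\cap(G_k\cap H_{j_k}).
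\]
By ($*$), each of the $k$ groups on the right has index at most $n$ in
$G_k\cap H$, and their intersection has index at most $n^k$ there. If $c$
witnesses that $H$ is large, it follows that
\[
[G_k:G_k\cap K]=[G_k:G_k\cap H]\,[G_k\cap H:G_k\cap K]\le(cn)^k.
\]
Hence $K$ is large.
\end{proof}

\section{Comparison with the models of Hall and Shelah}\label{compare}

In the main model of \cite{HS08}, the group is the full product
$\FF_p^{\,\omega}$, and an object is symmetric when it is supported by a
thin set of vectors. There, as here, one knows at once that the stabilizer
of $x_j$ has bounded index in a group fixing $X_j$. To use this, one must
first convert the bound on the index into a bound on the size of a support.
That conversion is the work of Lemmas 2.2 and 2.3 of \cite{HS08}. Our
filter is defined in terms of indices, so the bound can be used as it
stands. Lemma~\ref{lemma:diagonal} is the counterpart of Lemma 2.4(1) of
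\cite{HS08}. Since closure under span is no longer required, the iterated
logarithms used there are not needed either.

For $m=2$, our atoms are those of the second Fraenkel model, that is,
countably many pairs $U_i$ with no further structure. Section 3 of
\cite{HS08} shows that \PC{2} fails over these atoms if the group consists
of all permutations preserving each pair and the supports come from a
proper ideal on $\omega$. The family of pairs used there is defined by
letting $X_0=U_0$ and letting $X_{i+1}$ be the set of bijections from $X_i$
onto $U_{i+1}$. Such a bijection is moved by $g$ just when $g$ swaps the
elements of exactly one of $X_i$ and $U_{i+1}$. By induction,
\[
g\text{ swaps the elements of }X_j
\quad\Longleftrightarrow\quad
g_0+\dots+g_j=1\text{ in }\ZZ_2.
\]
In those models, every subgroup in the filter contains the transposition of
some single pair $U_i$. This transposition swaps the elements of $X_j$ for
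all $j\ge i$, and so it fixes no infinite partial choice function.

A large subgroup, however, need not contain any transposition. Consider
\[
K=\setof{g\in G}{g_0+\dots+g_{\ell^2}=0\text{ for all }\ell\ge1}.
\]
On $G_k$ the equations with $\ell\ge k$ all coincide, so
$[G_k:G_k\cap K]\le2^k$ and $K$ is large. Since $K$ fixes both elements of
each $X_{\ell^2}$, the subfamily $\{X_1,X_4,X_9,\dots\}$ has a choice
function in $\NN$.

\end{document}
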